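\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\z}{\zeta}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1}\ {\it #2}\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\square$\par\medskip}
\begin{document}

\begin{center}
{\bf DEGREE AND HOLOMORPHIC EXTENSIONS:\\ A PROOF BY SUBSTITUTION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent ABSTRACT\ \ Suppose that a bounded domain $D\subset\C^N$,
$N\geq2$, is convex or has $\cC^2$ boundary. We give a short proof that if a
continuous map $\Phi\colon bD\to\C^N$ has no holomorphic extension through $D$,
then $\Phi+P$ has degree $-1$ on $bD$ for some polynomial map $P$. This yields
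two theorems of Globevnik and shows that the Stein neighbourhood basis assumed
in one of them is unnecessary.\par}

\sect{1.\ Introduction}

Let $D\subset\C^N$ be a bounded domain. For a continuous map
$\Psi\colon bD\to\C^N\setminus\{0\}$, write $\deg\Psi$ for the Brouwer degree at
$0$ of any continuous extension of $\Psi$ to $\overline D$. We need two of its
basic properties [D]. First, if an extension is smooth on $D$ and has $0$ as a
regular value, then $\deg\Psi$ is the sum of the signs of the real Jacobian at
its zeros. Second, the degree is a homotopy invariant. In particular,
\[
\deg\Psi_0=\deg\Psi_1\quad\text{if no segment }[\Psi_0(z),\Psi_1(z)],\ z\in bD,
\text{ contains }0. \tag{1.1}
\]
Invertible $\C$-linear maps preserve orientation. Hence the degree is unchanged
by a complex affine change of coordinates in the source or by a permutation of
the components of $\Psi$.

We say that a map on $bD$ {\it extends holomorphically through} $D$ if it has a
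continuous extension to $\overline D$ that is holomorphic on $D$. If $\Psi$ has
such an extension, Sard's theorem gives arbitrarily small regular values $c$ of
it. All Jacobians at the preimages of $c$ are positive, so
$\deg\Psi=\deg(\Psi-c)\geq0$. Thus, if $\Phi$ extends holomorphically, so does
every holomorphic perturbation of $\Phi$, and none has negative degree.
Globevnik [G3] proved the converse for two classes of domains in $\C^N$,
$N\geq 2$. This note gives a simpler proof, which treats both classes together.

\sect{2.\ The main result}

\stat{THEOREM 2.1}{Let $D\subset\C^N$, $N\geq2$, be a bounded domain which is
convex or has $\cC^2$ boundary. For a continuous map $\Phi\colon bD\to\C^N$ the
following are equivalent:

{\rm(i)} $\Phi$ extends holomorphically through $D$;

{\rm(ii)} $\deg(\Phi+G)\geq0$ for every map $G$ into $\C^N$, holomorphic near
$\overline D$, such that $\Phi+G$ has no zero on $bD$;

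{\rm(iii)} $\deg(\Phi+P)\geq0$ for every polynomial map $P\colon\C^N\to\C^N$
such that $\Phi+P$ has no zero on $bD$.

\noindent If they fail, then $\deg(\Phi+P)=-1$ for some polynomial map $P$.}

Theorem 2.1 of [G3] is the equivalence of (i) and (iii) for convex $D$.
Theorem 2.2 of [G3] is the equivalence of (i) and (ii) when $bD$ is of class
$\cC^2$ and $\overline D$ has a Stein neighbourhood basis. Earlier, following
work of Alexander and Wermer [AW], Stout [S2] had characterized the extendible
functions $\varphi$ by the degrees of maps $H(z,\varphi(z))$, with $H$ allowed
to be nonlinear in $\varphi$.

The proof in [G3] uses the boundary Morera theorem of [GS] to pass to a slice of
$D$ by a complex line. There it applies the one variable theorem of [G2], whose
proof requires a conformal map onto a circular domain, a correction of the
periods of harmonic conjugates, and a genericity argument. The function so
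obtained is approximated, and is then extended from the line to a Stein
neighbourhood of $\overline D$. A slicing formula gives the degree.

From [G3] we keep the passage to a line and the use of large multiples $Tz_j$ of
the remaining coordinates. The new point is that $\Phi_2+Tz_2$ vanishes exactly
where $-Tz_2=\Phi_2$. So, in computing a degree, the {\it polynomial}
$H(z_1,-Tz_2)$ can stand in for the nonlinear expression $H(z_1,\Phi_2)$
(Proposition 3.1). Once nonlinear expressions are allowed, the problem on the
slice is solved by an explicit formula, whatever the connectivity of the slice
(Lemma 4.1). None of the results of [G2], [G3] or [GS] is assumed, and no Stein
theory is needed. Besides standard real and complex analysis we use only Walsh's
theorem on harmonic approximation, stated in Section 4.

The two lemmas of Section 4 have close predecessors. Lemma 4.1 is a form of
Stout's criterion; compare [G1, Theorem 5.1], which is deduced from a maximality
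theorem. In our proof the point $a$ is chosen as in [G2, Section 3], and the use
of exponentials is a device from uniform algebras, compare [AS]. For smooth
boundaries Lemma 4.2 is known [S1, GS], and integral transform proofs of it go
back to those papers. We prove it in full so as to cover convex domains with
nonsmooth boundary.

\sect{3.\ The degree of a polynomial perturbation built from a complex line}

Write $z=(z_1,z')$, where $z'=(z_2,\dots,z_N)$.

\stat{PROPOSITION 3.1}{Let $D\subset\C^N$, $N\geq2$, be a bounded domain, let
$L$ be the $z_1$-axis, let $(a,0)\in L\cap D$, and let $\Phi\colon bD\to\C^N$ be
continuous. Suppose that $p(\z)$ and $H(\z,w)$ are polynomials such that
$p(z_1)$ has no zero on $L\cap\overline D$ and
\[
\re\frac{(z_1-a)\,H(z_1,\Phi_2(z))}{p(z_1)}>0\qquad(z\in L\cap bD). \tag{3.1}
\]
If $T>0$ is large and
\[
P(z)=T\,\bigl(H(z_1,-Tz_2),\,z'\bigr),
\]
then $\Phi+P$ has no zero on $bD$ and $\deg(\Phi+P)=-1$.}

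\pf Consider the four maps
\begin{align*}
\Psi_0(z)&=\bigl(\overline{(z_1-a)}\,p(z_1),\,z'\bigr),&
\Psi_1(z)&=\bigl(H(z_1,\Phi_2(z)),\,z'\bigr),\\
\Psi_2&=\Psi_1+\Phi/T,&
\Psi_3&=(\Phi+P)/T.
\end{align*}
The only zero of $\Psi_0$ in $\overline D$ is $(a,0)$. The derivative there,
$\xi\mapsto(p(a)\overline{\xi_1},\xi')$, is invertible and reverses orientation,
so $\deg\Psi_0=-1$. We apply (1.1) three times. Let $z\in bD$.

The segment $[\Psi_0(z),\Psi_1(z)]$ can contain $0$ only if $z'=0$. But then the
quotient of the first components of $\Psi_1(z)$ and $\Psi_0(z)$ is
$|z_1-a|^{-2}$ times the fraction in (3.1), so it has positive real part. Hence
the segment misses $0$.

The segment $[\Psi_1(z),\Psi_2(z)]$ misses $0$ as soon as
$T>\max_{bD}|\Phi|/\min_{bD}|\Psi_1|$.

The points $\Psi_2(z)$ and $\Psi_3(z)$ differ only in the first component, and
there by $H(z_1,\Phi_2(z))-H(z_1,-Tz_2)$. The segment joining them can contain
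$0$ only if their common second component $z_2+\Phi_2(z)/T$ vanishes. But then
$-Tz_2=\Phi_2(z)$, and the segment is the single point $\Psi_2(z)\neq0$.

Therefore $\deg(\Phi+P)=\deg\Psi_3=\deg\Psi_0=-1$. \eop

\sect{4.\ Proof of Theorem 2.1}

We use the following classical theorem of Walsh [W]. {\it Let $K\subset\C$ be a
compact set whose complement has finitely many components. Then every real
continuous function on $bK$ is a uniform limit of finite sums
\[
\re r(\z)+\sum_j c_j\log|\z-b_j|, \tag{4.1}
\]
where $r$ is a rational function with no pole on $K$, $c_j\in\R$ and
$b_j\notin K$.}

We apply it to $K=\overline\Omega$, where $\Omega\subset\C$ is a bounded open set
which is convex or has $\cC^2$ boundary. By the maximum principle the
approximants converge uniformly on $\overline\Omega$, to the harmonic extension
of the given function. The $c_j$ may be taken rational, and
$m\log|1+r/m|\to\re r$ uniformly on $\overline\Omega$ as $m\to\infty$. So (4.1)
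may be replaced by
\[
\frac1n\log|p/q|, \tag{4.2}
\]
where $n$ is a positive integer and $p,q$ are polynomials without zeros on
$\overline\Omega$.

\stat{LEMMA 4.1}{Let $\Omega$ be as above and let $\varphi$ be a continuous
function on $b\Omega$ which does not extend holomorphically through $\Omega$.
Then there are a point $a\in\Omega$, a polynomial $p$ without zeros on
$\overline\Omega$, and a polynomial $H(\z,w)$ such that
\[
\re\frac{(\z-a)\,H(\z,\varphi(\z))}{p(\z)}>0\qquad(\z\in b\Omega).
\]}

\pf Let $u$ and $u_1$ be the harmonic extensions of $\varphi$ and $\z\varphi$.
Since $u$ is not holomorphic,
$\Delta(\z u)=4\,\partial u/\partial\overline\z$ does not vanish identically.
Hence $u_1(a)\neq a\,u(a)$ for some $a\in\Omega$. Choose $c\in\C$ so that the
harmonic function $h=\re[c(u_1-au)]$ satisfies $h(a)<0$. On $b\Omega$ we have
$h=\re[c(\z-a)\varphi]$.

Approximate $h-h(a)$ on $\overline\Omega$ by a function (4.2). As $h-h(a)$
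vanishes at $a$, we may multiply $q$ by a constant to get $q(a)=p(a)$ and still
have as good an approximation as we wish. As $h-h(a)>h$, we can thus arrange that
$\frac1n\log|p/q|>h$ on $\overline\Omega$. Consequently
\[
\bigl|q(\z)\,e^{nc(\z-a)\varphi(\z)}\bigr|<|p(\z)|\qquad(\z\in b\Omega).
\]
This inequality persists when the exponential function is replaced by its Taylor
polynomial $E$ at $0$ of sufficiently high degree. Put
\[
H(\z,w)=\frac{p(\z)-q(\z)\,E\bigl(nc(\z-a)w\bigr)}{\z-a}.
\]
The numerator vanishes for $\z=a$, so $H$ is a polynomial. By the inequality,
$|(\z-a)H(\z,\varphi(\z))/p(\z)-1|<1$ on $b\Omega$. \eop

From now on $D$ is as in Theorem 2.1. Call a complex line {\it good} if it meets
$D$ and, in case $D$ is not convex, is also transverse to $bD$. Good lines have
the following properties.

\smallskip
(a) If $L$ is good, then $L\cap D$ is convex or has $\cC^2$ boundary, and its
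boundary in $L$ is $L\cap bD$.

(b) The good lines form an open set. Among the lines of a given direction that
meet $\overline D$, almost all are good.

(c) Every point $b\in bD$ lies on a good line.
\smallskip

\noindent For convex $D$ these are elementary. In the $\cC^2$ case, (a) and the
openness follow from transversality and compactness. The rest of (b) is Sard's
theorem for the projection of $bD$ along the given direction. For (c), apply
Sard's theorem to the projection of $bD\setminus\{b\}$ from $b$ to
$\C\mathbb P^{N-1}$, and discard the lines tangent to $bD$ at $b$. Both
projections lower the real dimension by one, so $\cC^2$ smoothness suffices.

\stat{LEMMA 4.2}{Let $\varphi$ be a continuous function on $bD$. If
$\varphi|L\cap bD$ extends holomorphically through $L\cap D$ for every good line
$L$, then $\varphi$ extends holomorphically through $D$.}

\pf For a unit vector $v\in\C^N$ let $U_v$ be the set of $z\in\overline D$ for
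which $z+\C v$ is good. By (b), $U_v$ is open in $\overline D$ and contains
almost all of $D$. The extensions along the good lines parallel to $v$ define a
function $F_v$ on $U_v$, with $|F_v|\leq\max|\varphi|$ and $F_v=\varphi$ on
$U_v\cap bD$.

We first check that $F_v$ is continuous. Take a good line $L$ parallel to $v$,
say the $z_1$-axis, and let $\varepsilon>0$. Walsh's theorem, applied to the real
and imaginary parts of $\varphi$, gives a function $R(z_1)$, harmonic near
$L\cap\overline D$ in $L$, with $|\varphi(z)-R(z_1)|<\varepsilon$ on $L\cap bD$.
By compactness there is a $\delta>0$ such that $R(z_1)$ is defined on
$\overline D\cap\{|z'|<\delta\}$ and the inequality holds on
$bD\cap\{|z'|<\delta\}$. The maximum principle on each slice gives
$|F_v(z)-R(z_1)|<\varepsilon$ on $U_v\cap\{|z'|<\delta\}$. Since $\varepsilon$ is
arbitrary, $F_v$ is continuous at each point of $L\cap\overline D$.

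Next we show that $F_v$ does not depend on $v$. Write
$\langle z,w\rangle=\sum z_j\overline{w_j}$. Let $\sigma$ be surface measure on
$bD$ and let $\nu\colon bD\to\C^N$ be the outer unit normal. Green's formula on
the good slices parallel to $v$, followed by Fubini's theorem, gives
\[
\int_D F_v\sum_j\overline{v_j}\,\frac{\partial\chi}{\partial\overline{z_j}}\,dV
=\frac12\int_{bD}\varphi\,\chi\,\langle\nu,v\rangle\,d\sigma
\qquad(\chi\in\cC^\infty(\C^N)). \tag{4.3}
\]
(For convex $D$ the boundary is Lipschitz, $\nu$ exists almost everywhere, and
Fubini's theorem on $bD$ is the coarea formula.) Take
$\chi=e_\xi=\exp(2i\re\langle z,\xi\rangle)$ with $\xi\in\C^N\setminus\{0\}$.
Since $\partial e_\xi/\partial\overline{z_j}=i\xi_je_\xi$, (4.3) becomes
\[
\langle\xi,v\rangle\int_DF_v\,e_\xi\,dV=\langle S(\xi),v\rangle,
\qquad\text{where}\quad
S(\xi)=\frac1{2i}\int_{bD}\varphi\,e_\xi\,\nu\,d\sigma .
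\]
The vector $S(\xi)$ is thus orthogonal to every $v$ orthogonal to $\xi$, so
$S(\xi)=\lambda(\xi)\xi$ for a scalar $\lambda(\xi)$. It follows that
$\int_DF_ve_\xi\,dV=\lambda(\xi)$ whenever $\langle\xi,v\rangle\neq0$. Hence all
the $F_v$, set equal to $0$ off $D$, have the same Fourier transform, and each
agrees almost everywhere on $D$ with one function $F$.

By (4.3) with $\chi$ compactly supported in $D$, we have $\overline\partial F=0$
on $D$ in the sense of distributions. So we may take $F$ holomorphic, and then
$F=F_v$ on $U_v\cap D$ by continuity. Put $F=\varphi$ on $bD$. Now $F=F_v$ on
$U_v$, and by (c) the open sets $U_v$ cover $bD$. Hence $F$ is continuous on
$\overline D$. \eop

\noindent{\bf Proof of Theorem 2.1.}\ Section 1 shows that (i) implies (ii), and
(ii) clearly implies (iii). Suppose that (i) fails. By Lemma 4.2 there are a
component of $\Phi$ and a good line $L$ such that this component does not extend
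holomorphically through $L\cap D$. Change coordinates affinely and permute the
components so that $L$ is the $z_1$-axis and the component is $\Phi_2$. These
operations preserve degrees and the class of polynomial maps. By (a), Lemma 4.1
applies to $\Omega=\{\z\colon(\z,0)\in D\}$ and $\varphi(\z)=\Phi_2(\z,0)$. It
provides $a$, $p$ and $H$ as required in Proposition 3.1, which gives a
polynomial map $P$ with $\deg(\Phi+P)=-1$. So (iii) fails. \eop

\sect{5.\ Consequences and remarks}

Applied to $(\varphi,0,\dots,0)$, the theorem gives a common strengthening of
Corollaries 5.1 and 5.2 of [G3].

\stat{COROLLARY 5.1}{Let $D$ be as in Theorem 2.1. A continuous function
$\varphi$ on $bD$ fails to extend holomorphically through $D$ precisely when
there are polynomials $P_1,\dots,P_N$ for which $(\varphi+P_1,P_2,\dots,P_N)$
has no zero on $bD$ and has degree $-1$.}

In the $\cC^2$ case $D$ need not be pseudoconvex and $bD$ need not be connected.
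For example, let $D=\{z\in\C^2\colon 1<|z|<2\}$, and let $\Phi=(0,0)$ on the
outer sphere and $\Phi=(0,1)$ on the inner one. The map
$P(z)=(1+2(1-z_1)z_2,\,2z_2)$ has no zero. The map $P+(0,1)$ has exactly one, a
regular zero at $(0,-1/2)$, which lies inside the inner sphere. Hence
$\deg(\Phi+P)=0-1=-1$.

The substitution in Proposition 3.1 needs a second coordinate, so our argument
does not give a new proof of the planar theorem of [G2]. It shows that for
$N\geq2$ that theorem can be bypassed.

\bigskip
\begin{center}{\bf REFERENCES}\end{center}
\begingroup
\parindent=0pt \parskip=2mm

[AW] H.\ Alexander, J.\ Wermer: Linking numbers and boundaries of varieties.
Ann.\ of Math.\ 151 (2000) 125--150

[AS] R.\ Arens, I.\ M.\ Singer: Function values as boundary integrals.
Proc.\ Amer.\ Math.\ Soc.\ 5 (1954) 735--745

[D] K.\ Deimling: {\it Nonlinear Functional Analysis.} Springer, Berlin, 1985

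[G1] J.\ Globevnik: Holomorphic extendibility and the argument principle.
Contemp.\ Math.\ 382 (2005) 171--175; arXiv:math/0403446

[G2] J.\ Globevnik: The argument principle and holomorphic extendibility.
J.\ Anal.\ Math.\ 94 (2004) 385--395; arXiv:math/0405409

[G3] J.\ Globevnik: Degree and holomorphic extensions. arXiv:math/0606727 (2006)

[GS] J.\ Globevnik, E.\ L.\ Stout: Boundary Morera theorems for holomorphic
functions of several complex variables. Duke Math.\ J.\ 64 (1991) 571--615

[S1] E.\ L.\ Stout: The boundary values of holomorphic functions of several
complex variables. Duke Math.\ J.\ 44 (1977) 105--108

[S2] E.\ L.\ Stout: Boundary values and mapping degree.
Michigan Math.\ J.\ 47 (2000) 353--368

[W] J.\ L.\ Walsh: The approximation of harmonic functions by harmonic
polynomials and by harmonic rational functions.
Bull.\ Amer.\ Math.\ Soc.\ 35 (1929) 499--544

\endgroup
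\end{document}
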